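\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ptd}{\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ez}{\mathbf{e}_0}
\newcommand{\one}{\mathbf{1}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\spp}{\mathsf{p}}
\newcommand{\av}[1]{\langle #1\rangle}
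\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Random data wave equations below $\frac{p-3}{p-1}$]{Probabilistic well-posedness for wave equations on $\bT^3$\\ below the regularity $\frac{p-3}{p-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation
\[
(\ptd_t^2-\Delta)u+|u|^{p-1}u=0\quad\text{on }\bR\times\bT^3,\qquad 3<p\le5,
\]
is almost surely globally well-posed for randomized data in $H^s\times H^{s-1}$ whenever
\[
s>\max\Big\{\frac{p-3}{2(p-1)},\ \frac{2p^2-3p-11}{(p-1)(2p+5)}\Big\}.
\]
For every such $p$ this lowers the threshold $\frac{p-3}{p-1}$ of Oh--Pocovnicu, Sun--Xia and Latocca. The threshold is halved for $p\le\frac72$, and for the quintic equation it drops from $\frac12$ to $\frac25$. The proof rests on new space-time bounds for solutions of large energy, which come from the positivity of a local average of the stress-energy tensor.
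\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
&(\ptd_t^2-\Delta)u+|u|^{p-1}u=0,\qquad 3<p\le5,\\
&(u,\ptd_tu)|_{t=0}=(u_0,u_1)\in\cH^s:=H^s\times H^{s-1},
\end{aligned}
\right.
\end{equation}
for real $u$ on $\bR\times\bT^3$, where $\bT=\bR/2\pi\bZ$. The scaling index is $s_{cr}=\frac32-\frac2{p-1}$. Strichartz estimates give local well-posedness above this index \cite{LS}, and the problem is ill-posed for $0<s<s_{cr}$; see \cite{BT1,Xia}.

Following the work of Bourgain \cite{Bo96} on Gibbs measures, Burq and Tzvetkov \cite{BT1} showed that one can go below $s_{cr}$ by randomizing the Fourier coefficients of a given datum. For $p=3$ they obtained global solutions for all $s\ge0$, by estimating the energy of the difference between the solution and the free wave \cite{BT2}. For larger powers this estimate costs regularity. Oh and Pocovnicu \cite{OP1,OP2} used an integration by parts in time to treat $p=5$, $s>\frac12$, on $\bR^3$ and on $\bT^3$. For $3<p<5$, L\"uhrmann and Mendelson \cite{LM} reached $s>\frac{p-1}{p+1}$ on $\bR^3$, and Sun and Xia \cite{SX} reached $s>\frac{p-3}{p-1}$ on $\bT^3$. Latocca \cite{La} added the endpoint $s=\frac{p-3}{p-1}$ for $p<5$. To our knowledge these are the best results for general data. There is also a scattering theorem of Bringmann \cite{Br} for the quintic equation on $\bR^3$, which requires radial data and a radial randomization.

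We show that $\frac{p-3}{p-1}$ is not the true threshold for any $p\in(3,5]$. Put
\begin{equation}\label{eq:sp}
s_p=\begin{cases}\dfrac{p-3}{2(p-1)},&3<p\le\frac72,\\[3mm]
\dfrac{2p^2-3p-11}{(p-1)(2p+5)},&\frac72\le p\le5.\end{cases}
\end{equation}
Let $S(t)$ be the free wave propagator and $\Pi_N$ the projection onto the frequencies $|n|\le N$.

\begin{thm}[Almost sure global well-posedness]\label{thm:main}
Let $3<p\le5$, $s_p<s<1$ and $(u_0,u_1)\in\cH^s(\bT^3)$. Let $(u_0^\omega,u_1^\omega)$ be the randomization \eqref{eq:rand}, under the assumption \eqref{eq:subg}, and let $z(t)=S(t)(u_0^\omega,u_1^\omega)$. For almost every $\omega$, problem \eqref{eq:wave} with data $(u_0^\omega,u_1^\omega)$ has a unique solution $u=z+v$ such that
\[
(v,\ptd_tv)\in C(\bR;\cH^1(\bT^3)),\qquad v\in L^{\frac{2p}{p-3}}_{loc}(\bR;L^{2p}(\bT^3)).
\]
It is the limit in $\cH^s$, locally uniformly in time, of the solutions with data $\Pi_{2^j}(u_0^\omega,u_1^\omega)$. Moreover
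\[
\|(v,\ptd_tv)(t)\|_{\cH^1}\le C(\omega)(1+|t|)^{C(p,s)}.
\]
\end{thm}

\begin{rem}
We have $s_p<\frac{p-3}{p-1}$ throughout the range. For example:
\[
\begin{array}{c|ccc}
p&7/2&4&5\\\hline
\text{previous threshold}&1/5&1/3&1/2\\
s_p&1/10&3/13&2/5
\end{array}
\]
The randomization is the one in \cite{BT2,SX}, and the uniqueness class is that of \cite[Lemma 4.1]{SX}. We do not claim that $s_p$ is optimal.
\end{rem}

The earlier energy estimates bound the nonlinearity at each fixed time, and so allow the potential energy to stay on a very small set. We exclude this by space-time estimates. For the equation without forcing they read as follows.

\begin{thm}\label{thm:det}
Let $3<p\le5$, and let $u$ solve $(\ptd_t^2-\Delta)u+|u|^{p-1}u=0$ with data in $H^2\times H^1$ and energy $E$.
\begin{enumerate}[(i)]
\item On $\bT^3$, for $1\le r<p+\frac32$,
\[
\|u\|_{L^r([0,1]\times\bT^3)}\le C(p,r)(1+E)^{\frac1{p+1}}.
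\]
\item On $\bR^3$, for compactly supported data, $0<a\le\frac12$, and any space-time ball $B$ of radius $R$,
\[
\int_B|u|^{p+3-a(p-3)}\,dx\,dt\le C(p,a)E^{2+a}R^a.
\]
\end{enumerate}
\end{thm}

\begin{rem}
In (i) the integrability exceeds $p+1$ at no cost in the power of $E$. For $p=5$, (ii) bounds every local $L^r_{t,x}$ norm with $r<8$ by a polynomial in $E$. It does not reach the scale-invariant norms, for which Tao \cite{Tao} proved a bound of exponential type.
\end{rem}

\begin{rem}
The proof uses several ideas from other work. Serre \cite{Se1} proved a gain of integrability for positive symmetric tensors with controlled divergence. He also observed that the tensor of the linear wave equation is not positive \cite[Section 4.1]{Se2}. We recover positivity by averaging and using the defocusing term, through the identity for $(\ptd_t^2-\Delta)u^2$ familiar from Morawetz's estimate \cite{Mo}. Part (ii) then follows from an interaction Morawetz argument in the style of \cite{CKSTT} and an induction on scales with Lorentz rescaling, a device from restriction theory (see \cite{Wo}). Part (i) combines (ii) with Serre's inequality.

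In the energy estimate, we put the low frequencies of $z$ into the nonlinear part as in \cite{Bo98,BT2}, integrate by parts as in \cite{OP1}, and cut the nonlinearity at a height depending on the frequency as in \cite{SX}.
\end{rem}

\section{Preliminaries}

\subsection{Deterministic preliminaries}
We write $\Box=\ptd_t^2-\Delta$, $\ptd=(\ptd_t,\nabla)$, and
\[
f(w)=|w|^{p-1}w,\quad F(w)=\frac{|w|^{p+1}}{p+1},\quad e=\tfrac12|\ptd w|^2+F(w),\quad E(w)(t)=\int e\,dx.
\]
Points of space-time are $X=(t,x)$, and $B(X,R)$ is a Euclidean ball of $\bR^4$. Functions on $\bT^3$ are identified with periodic functions. All constants may depend on $p$. For $\beta>0$ set $f_{\le\beta}(w)=f(\max(-\beta,\min(w,\beta)))$ and $f_{>\beta}=f-f_{\le\beta}$. Then
\begin{equation}\label{eq:split}
|\ptd f_{\le\beta}(w)|\le p|w|^{p-1}\one_{|w|\le\beta}|\ptd w|,\qquad |f_{>\beta}(w)|\le|w|^p\one_{|w|>\beta}.
\end{equation}

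In this subsection the spatial domain is $\bT^3$ or $\bR^3$; on $\bR^3$, $\cH^1$ means $\dot H^1\times L^2$. Call $(q,r)$ admissible if $\frac1q+\frac1r\le\frac12$ and $r<\infty$, and put $\gamma(q,r)=\frac32-\frac1q-\frac3r$. Let $P_K$, for dyadic $K\ge1$, be smooth Littlewood--Paley projections. For a compact interval $I$ define
\[
Y(I)=L^{\frac{2p}{p-3}}(I;L^{2p}),\qquad \|y\|_{Z(I)}=\|(y,\ptd_ty)\|_{C(I;\cH^1)}+\|y\|_{Y(I)}+\|y\|_{L^8(I;L^8)}.
\]
For $t_0\in I$, $|I|\le1$ and admissible pairs $(q,r)$, $(\tilde q,\tilde r)$, the Strichartz estimates \cite{KT,LS} give
\begin{align}
\|y\|_{Z(I)}&\lesssim\|(y,\ptd_ty)(t_0)\|_{\cH^1}+\|\Box y\|_{L^1L^2},\label{eq:str}\\
\|P_Ky\|_{L^qL^r}&\lesssim K^{\gamma(q,r)-1}\Big(\|(y,\ptd_ty)(t_0)\|_{\cH^1}+\|G_1\|_{L^1L^2}+K^{\gamma(\tilde q,\tilde r)}\|P_KG_2\|_{L^{\tilde q'}L^{\tilde r'}}\Big),\label{eq:strK}
\end{align}
where $\Box y=G_1+G_2$. They pass from $\bR^3$ to $\bT^3$ by finite speed of propagation. By H\"older's inequality,
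\begin{equation}\label{eq:nl}
\|f(y_1)-f(y_2)\|_{L^1L^2}\lesssim|I|^{\frac{5-p}2}\big(\|y_1\|_Y+\|y_2\|_Y\big)^{p-1}\|y_1-y_2\|_Y.
\end{equation}

We quote two theorems.

\begin{thm}[\cite{BG}; see also {\cite[Theorem 1.1]{Tao}}]\label{thm:BG}
For $p=5$, every datum in $\cH^1(\bR^3)$ of energy at most $E$ generates a global solution of $\Box u+u^5=0$ with $\|u\|_{L^5(\bR;L^{10})}\le C(E)$.
\end{thm}

Cutting off periodic data gives the same bound on $\bT^3$ over time intervals of length at most one.

\begin{thm}[{\cite[Theorem 2.3]{Se1}}]\label{thm:serre}
If $\bA$ is a smooth, compactly supported field of positive semi-definite symmetric $4\times4$ matrices on $\bR^4$, then
\[
\int_{\bR^4}(\det\bA)^{1/3}\,dX\lesssim\|\dv\bA\|_{L^1(\bR^4)}^{4/3},
\]
the divergence being taken row by row.
\end{thm}

The following Cauchy theory is standard. For the critical power, the argument for (i) is that of \cite{Po,OP1}.

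\begin{lem}\label{lem:cauchy}
Let $I$ be a compact interval.
\begin{enumerate}[(i)]
\item If $y\in Z(I)$ solves $\Box y+f(y+\psi)=0$ and $\|(y,\ptd_ty)\|_{C(I;\cH^1)}+\|\psi\|_{Y(I)}\le R$, then $\|y\|_{Z(I)}\le C(R,|I|)R$, with $C$ nondecreasing.
\item If $(y_1,\psi_1)$ and $(y_2,\psi_2)$ are as in (i) and $y_1,y_2$ have the same data at some time in $I$, then $\|y_1-y_2\|_{Z(I)}\le C(R,|I|)\|\psi_1-\psi_2\|_{Y(I)}$.
\item For data in $H^2\times H^1$ and $G\in L^1_{loc}(\bR;H^1)$, the equation
\begin{equation}\label{eq:forced}
\Box w+f(w)=G
\end{equation}
has a global solution with $(w,\ptd_tw)\in C(\bR;H^2\times H^1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On a subinterval $I'$ of length at most one, \eqref{eq:str} and \eqref{eq:nl} give
\[
\|y\|_{Z(I')}\lesssim R+|I'|^{\frac{5-p}2}(\|y\|_{Y(I')}+R)^p.
\]
A continuity argument concludes if $p<5$ or if $R$ is small. Otherwise cut $I$ into $C(R,|I|,\eps)$ such intervals with $\|\psi\|_{Y(I')}\le\eps$. On each, let $\tilde y$ solve $\Box\tilde y+\tilde y^5=0$ with the data of $y$ at the left endpoint. By Theorem \ref{thm:BG}, $I'$ splits into $C(R)$ pieces on which $\|\tilde y\|_Y$ is below a small absolute constant. Apply \eqref{eq:str} and \eqref{eq:nl} to $y-\tilde y$ on these pieces in turn. If $\eps=\eps(R)$ is small, this gives $\|y-\tilde y\|_{Z(I')}\le C(R)\eps$, and (i) follows.

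(ii) By (i), $I$ splits into $C(R,|I|)$ pieces on which both $\|y_i+\psi_i\|_Y$ are small. Apply \eqref{eq:str} and \eqref{eq:nl} on each.

(iii) Write $w=y+\psi$, where $\Box\psi=G$ with zero data. A contraction argument gives a local solution, which continues as long as its $Y$ norm is finite. Regularity persists because $\|\nabla f(w)\|_{L^1L^2}\lesssim\|w\|_Y^{p-1}\|\nabla w\|_Y$. The identity $\frac d{dt}E(w)=\int G\,\ptd_tw$ bounds the energy on bounded intervals, and then (i) bounds the $Y$ norm.
\end{proof}

\subsection{Probabilistic preliminaries}
Write the data as
\[
u_j=a_j+\sum_{n\in\bZ^3\setminus\{0\}}\big(b_{n,j}\cos(n\cdot x)+c_{n,j}\sin(n\cdot x)\big),\qquad j=0,1,
\]
with real coefficients, $b_{-n,j}=b_{n,j}$ and $c_{-n,j}=-c_{n,j}$. Let $\alpha_j,\beta_{n,j},\gamma_{n,j}$ be independent copies of a real random variable $g$ such that, for some $c>0$,
\begin{equation}\label{eq:subg}
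\mathbb E\exp(\tau g)\le\exp(c\tau^2)\qquad\text{for all }\tau\in\bR.
\end{equation}
The randomized data are
\begin{equation}\label{eq:rand}
u_j^\omega=\alpha_j(\omega)a_j+\sum_{n\ne0}\big(\beta_{n,j}(\omega)b_{n,j}\cos(n\cdot x)+\gamma_{n,j}(\omega)c_{n,j}\sin(n\cdot x)\big).
\end{equation}
They belong to $\cH^s$ almost surely. By \cite[Lemma 3.1]{BT1}, independent copies $g_n$ of $g$ satisfy
\begin{equation}\label{eq:khin}
\Big\|\sum c_ng_n\Big\|_{L^q_\omega}\lesssim\sqrt q\,\|(c_n)\|_{\ell^2},\qquad 2\le q<\infty.
\end{equation}
Put $z_N=\Pi_Nz$ and $z^{(K)}=z_K-z_{K/2}$. The letters $K,M,N$ denote dyadic integers.

\begin{lem}\label{lem:random}
Let $0<\sigma<s<1$. Almost surely, for all sufficiently large $K$ and $N$,
\[
|z^{(K)}|+K^{-1}|\ptd z^{(K)}|\le K^{-\sigma}\ \text{ on }[-K,K]\times\bT^3,\qquad E(z_N)(0)\le\tfrac14N^{2-2\sigma}.
\]
In particular $z_N\to z$ locally uniformly on $\bR\times\bT^3$.
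\end{lem}

\begin{proof}
By \eqref{eq:khin}, $\|\ptd^kz^{(K)}(X)\|_{L^q_\omega}\lesssim_qK^{k-s}$ for $k\le2$, uniformly in $X$. For $q>4$, Sobolev's inequality on cubes of side about $1/K$ gives $\|\phi\|_{L^\infty}\lesssim K^{4/q}(\|\phi\|_{L^q}+K^{-1}\|\ptd\phi\|_{L^q})$ on $[-K,K]\times\bT^3$. So the supremum of $|z^{(K)}|+K^{-1}|\ptd z^{(K)}|$ over this set has $L^q_\omega$ norm $O(K^{5/q-s})$. Choose $5/q<s-\sigma$ and apply Chebyshev's inequality and the Borel--Cantelli lemma. This proves the first bound. It follows that $z_N(0)$ is bounded in $L^\infty$, and so $E(z_N)(0)\le C(\omega)N^{2-2s}$.
\end{proof}

\section{Probabilistic analysis of NLW}

Let $u_M$ be the global solution of \eqref{eq:wave} with data $\Pi_M(u_0^\omega,u_1^\omega)$. Then $v_M=u_M-z_M$ solves
\begin{equation}\label{eq:vM}
\Box v_M+f(v_M+z_M)=0,\qquad(v_M,\ptd_tv_M)|_{t=0}=(0,0).
\end{equation}
The goal of this section is a bound that is uniform in $M$.

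\begin{prop}\label{prop:energy}
Let $s_p<\sigma<s<1$. There is $c_1=c_1(p,\sigma)>0$ such that almost surely, for all sufficiently large $N$,
\[
\sup_{M>N}\ \sup_{|t|\le N^{c_1}}\|\ptd v_M(t)\|_{L^2}\le3N^{1-\sigma}.
\]
\end{prop}

We deduce it from the following version of Theorem \ref{thm:det}(i) with a forcing term, which is proved in Section \ref{sec:det}.

\begin{prop}\label{prop:key}
Let $0<\delta<\frac12$, $c>0$, $A\ge1$ and $h=A^{-\frac{p-1}2}$. Let $(w,\ptd_tw)\in C(\bR;\cH^2(\bT^3))$ solve \eqref{eq:forced} with $G\in H^1_{loc}(\bR\times\bT^3)$. Assume that, for all $t$, all $X$, and all intervals $I$ of length one:
\begin{enumerate}[(a)]
\item $E(w)(t)\le A^{p+1}$;
\item $|G|\le\kappa A(A^{p-1}+|w|^{p-1})$, where $\kappa^2=h^{\frac32(p-3)+2c}$;
\item $\|G\one_{B(X,h)}\|_{L^1L^2}^2\le A^{p+1}$;
\item $G\,\ptd w=\ptd\Psi+\cR$, where $\int_{I\times\bT^3}(h^{-1}|\Psi|+|\cR|)\le A^{p+1}$.
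\end{enumerate}
Then, for all such $I$ and $X$, with $C=C(p,\delta,c)$,
\begin{equation}\label{eq:key}
\int_{I\times\bT^3}|w|^{p+1+\delta}\le CA^{p+1+\delta},\qquad\|G\one_{B(X,h)}\|_{L^1L^2}^2\le Ch^cA^{p+1}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
\emph{Step 1: parameters.} The function
\[
s(\delta)=\frac{(p-3)(p+1)-\delta(5-p)}{(p-1)(p+1+3\delta)},\qquad\delta\ge0,
\]
is strictly decreasing, with $s(0)=\frac{p-3}{p-1}$ and $s_p=s(\min(p-3,\frac12))$. Fix $0<\delta<\min(p-3,\frac12)$ with $\sigma>s(\delta)$. This inequality is equivalent to
\begin{equation}\label{eq:c0}
c_0:=\sigma-\theta-\frac{\delta(1+\theta)(1-\sigma)}{p+1}>0,\qquad\text{where }\theta=\frac{p-3-\delta}{p-1+\delta}.
\end{equation}
Since $\sigma>s(\frac12)$ and $p\le5$, we also have
\begin{equation}\label{eq:num}
\frac{(p+1)\sigma}{1-\sigma}+2>\frac{(p-1)(2p-1)}6\ge\frac34(p-1)(p-3).
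\end{equation}
Fix $\omega$ as in Lemma \ref{lem:random}. For large $N$ define
\[
A^{p+1}=N^{2-2\sigma},\qquad h=A^{-\frac{p-1}2},\qquad c_1=c_0/2,\qquad T=N^{c_1}.
\]
Then $h^{-1}\le N$ and $2T\le N$. By \eqref{eq:num} there is $c=c(p,\sigma)>0$ such that
\begin{equation}\label{eq:kappa}
N^{-2\sigma}A^{-2}\le h^{\frac32(p-3)+3c}.
\end{equation}

\emph{Step 2: a family of equations.} Let $M>N$. Let $\chi$ be smooth, supported in $[-2,2]$, and equal to one on $[-1,1]$. For $\tau\in[0,1]$ put
\[
\zeta=\sum_{N<K\le M}\zeta_K,\qquad\zeta_K=\tau\chi(t/T)z^{(K)}.
\]
We have $|\zeta_K|+K^{-1}|\ptd\zeta_K|\lesssim K^{-\sigma}$ everywhere, and so $|\zeta|\lesssim N^{-\sigma}$. Let $w$ solve
\[
\Box w+f(w+\zeta)=0,\qquad(w,\ptd_tw)|_{t=0}=\Pi_N(u_0^\omega,u_1^\omega).
\]
The function $w+\zeta$ solves \eqref{eq:forced} with the smooth forcing $\Box\zeta$. By Lemma \ref{lem:cauchy}, $w$ is therefore global, is continuous in time with values in $\cH^2$, and depends continuously on $\tau$ in $Z(I)$ for each compact $I$. We regard $w$ as a solution of \eqref{eq:forced} with $G=f(w)-f(w+\zeta)$, which vanishes for $|t|\ge2T$.

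Let $\cQ(\tau)$ be the largest of the three numbers
\[
\sup_t\frac{E(w)(t)}{A^{p+1}},\qquad\sup_X\frac{\|G\one_{B(X,h)}\|^2_{L^1L^2}}{A^{p+1}},\qquad\sup_I\frac{\int_{I\times\bT^3}|w|^{p+1+\delta}}{A^{p+1+\delta}\log N},
\]
where $I$ runs over the unit intervals in $[-2T-1,2T+1]$. The function $\cQ$ is continuous. For $\tau=0$ we have $G=0$, so Lemma \ref{lem:random} and Proposition \ref{prop:key} give $\cQ(0)\le\frac12$ for large $N$. We claim that, for $N$ large independently of $M$ and $\tau$,
\begin{equation}\label{eq:boot}
\cQ(\tau)\le1\quad\Longrightarrow\quad\cQ(\tau)\le\tfrac12.
\end{equation}

\emph{Step 3: proof of \eqref{eq:boot}.} Assume $\cQ(\tau)\le1$. Then (a) and (c) hold. Since $|G|\lesssim N^{-\sigma}(1+|w|^{p-1})$, (b) follows from \eqref{eq:kappa}. To check (d), use Taylor's formula:
\[
G\,\ptd w=-\zeta\,\ptd f(w)+\cR_0,\qquad|\cR_0|\lesssim N^{-2\sigma}(1+|w|^{p-2})|\ptd w|.
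\]
As $2(p-2)\le p+1$, we have $\|\cR_0(t)\|_{L^1}\lesssim N^{-2\sigma}A^{p+1}$. Define the heights $\beta_K$ by $\beta_K^{(p-1+\delta)/2}=KA^{\delta/2}$. Then $G\,\ptd w=\ptd\Psi+\cR$ with
\[
\Psi=-\sum_K\zeta_Kf_{>\beta_K}(w),\qquad\cR=\cR_0+\sum_K\big(f_{>\beta_K}(w)\,\ptd\zeta_K-\zeta_K\,\ptd f_{\le\beta_K}(w)\big).
\]
Both vanish for $|t|\ge2T$. On a unit interval $I$ meeting $[-2T,2T]$, \eqref{eq:split} and the Cauchy--Schwarz inequality give
\begin{align*}
K\|f_{>\beta_K}(w)\|_{L^1(I\times\bT^3)}&\le K\beta_K^{-1-\delta}A^\delta\cdot A^{p+1}\log N,\\
\|\ptd f_{\le\beta_K}(w)\|_{L^1(I\times\bT^3)}&\lesssim\beta_K^{\frac{p-3-\delta}2}A^{\frac\delta2}\cdot A^{p+1}\log N.
\end{align*}
In both lines the factor in front of $A^{p+1}\log N$ equals $K^\theta A^{\delta(1+\theta)/2}$. Multiply by $K^{-\sigma}$ and sum over $K>N$, using $\sigma>\theta$ and $h^{-1}\le K$. By \eqref{eq:c0},
\begin{equation}\label{eq:R}
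\int_{I\times\bT^3}(h^{-1}|\Psi|+|\cR|)\lesssim A^{p+1}N^{-c_0}\log N.
\end{equation}
Thus (d) holds. By \eqref{eq:key}, the last two numbers in the definition of $\cQ$ are at most $Ch^c$ and $C/\log N$.

For the first, integrate $\frac d{dt}E(w)=\int G\,\ptd_tw$, and use \eqref{eq:R} and $\|\Psi(t)\|_{L^1}\lesssim N^{-\sigma}A^p$. This gives
\[
E(w)(t)\le A^{p+1}\big(\tfrac14+CN^{-\sigma}+CTN^{-c_0}\log N\big)\le\tfrac12A^{p+1},
\]
and \eqref{eq:boot} is proved.

By continuity $\cQ(1)\le\frac12$. For $\tau=1$, uniqueness shows that $w+\zeta=u_M$ on $[-T,T]$, that is, $v_M=w-z_N$ there. Both $\|\ptd w(t)\|_{L^2}$ and $\|\ptd z_N(t)\|_{L^2}$ are at most $N^{1-\sigma}$, and the proposition follows.
\end{proof}

\section{Deterministic analysis of NLW}\label{sec:det}

In this section a \emph{solution} is a function $w\in C^0\cap H^2_{loc}(\bR^4)$ satisfying \eqref{eq:forced} with $G\in H^1_{loc}(\bR^4)$. This regularity justifies the local conservation laws below, and gives $\ptd w$ a trace in $L^2_{loc}$ on every hyperplane.

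\subsection{The averaged stress-energy tensor}
Let $m=\diag(-1,1,1,1)$ and $\ez=(1,0,0,0)$. For vectors $V=(V^0,V')$ and $W=(W^0,W')$ put
\[
[V,W]=V^0W^0-V'\cdot W',\qquad d(V)=V^0-|V'|,\qquad\cC=\{V:d(V)\ge0\}.
\]
The function $d$ is superadditive, and $[\cdot,\cdot]\ge0$ on $\cC\times\cC$. So, on $\cC$, neither decreases when an element of $\cC$ is added to an argument. Also
\begin{equation}\label{eq:dV}
V^0d(V)\le[V,V]\le2V^0d(V)\qquad(V\in\cC).
\end{equation}
For a solution $w$ define
\[
\xi=(-\ptd_tw,\nabla w),\qquad\TT=\xi\otimes\xi+\Big(\tfrac12(|\ptd_tw|^2-|\nabla w|^2)-F(w)\Big)m,\qquad J=\TT\ez=(e,-\ptd_tw\nabla w).
\]
Then
\begin{equation}\label{eq:div}
\dv\TT=-G\xi,\qquad\dv J=G\,\ptd_tw,\qquad|\TT|\lesssim e,\qquad d(J)\ge F(w).
\end{equation}

Let $\eta$ be the fourth power of a smooth function with values in $[0,1]$ that equals one on $B(0,20)$ and is supported in $B(0,21)$. Then $|\Box\eta|\lesssim\eta^{1/2}\le\eta^{2/(p+1)}$. The average of $\phi$ at scale $h$ is $\av\phi=h^{-4}\eta(\cdot/h)*\phi$. In this subsection and the next, $h>0$ is a free parameter.

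\begin{lem}\label{lem:pos}
There is $C_0=C_0(p)$ with the following property. Let $\lambda\ge C_0h^{-\frac{2(p+1)}{p-1}}$ and $\Theta=\av\TT+2\lambda\,\mathrm{Id}$. At every point where
\begin{equation}\label{eq:Gw}
\av{Gw}\le\tfrac{p-3}2\av{F(w)}+\lambda,
\end{equation}
the matrix $\Theta$ is positive semi-definite, and
\[
\sum_{j=1}^3\Theta^{jj}\ge\Theta^{00},\qquad3\det\Theta\ge\big(\lambda+\av{F(w)}\big)^2d(\Theta\ez)^2.
\]
\end{lem}

\begin{proof}
We abbreviate $F=F(w)$. The equation gives
\[
|\ptd_tw|^2-|\nabla w|^2=(p+1)F+\tfrac12\Box(w^2)-Gw.
\]
Move $\Box$ onto $\eta$ and apply Young's inequality to $h^{-2}\eta^{2/(p+1)}w^2$. For $C_0$ large we obtain $\frac12|\av{\Box(w^2)}|\le\frac{p-3}2\av F+\lambda$. Hence
\[
q:=\av{|\ptd_tw|^2-|\nabla w|^2}+4\lambda\ge4\av F+2\lambda.
\]
Put $\Gamma=\av{\xi\otimes\xi}+4\lambda\,\ez\otimes\ez$ and $\ell=\frac q2-\av F$. Then
\[
\Theta=\Gamma+\ell m,\qquad\Gamma\ge0,\qquad\tr(m\Gamma)=-q,\qquad\tfrac q4\le\ell\le\tfrac q2,\qquad\ell\ge\lambda+\av F.
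\]
In particular $\sum_j\Theta^{jj}-\Theta^{00}=\tr(m\Theta)=4\ell-q\ge0$.

For the other assertions we may assume $\Gamma>0$: add $\eps\diag(3,1,1,1)$, which leaves $q$ unchanged, and let $\eps\to0$. Diagonalizing $\Gamma$ and $m$ simultaneously, we find $\Lambda$ with $m=\Lambda m\Lambda^T$ and $\Gamma=\Lambda\diag(g_0,\dots,g_3)\Lambda^T$. Here $g_i>0$ and $g_0=q+g_1+g_2+g_3$. Thus
\[
\Theta=\Lambda\diag(\pi_0,\dots,\pi_3)\Lambda^T,\qquad\pi_0=g_0-\ell,\quad\pi_j=g_j+\ell\quad(j=1,2,3).
\]
From $q\ge2\ell$ we get $\pi_0\ge\pi_j\ge\ell>0$, and from $4\ell\ge q$ we get $\pi_1+\pi_2+\pi_3\ge\pi_0$. So $\Theta>0$ and $\det\Theta\ge\frac13\pi_0^2\ell^2$. Finally let $V=\Theta\ez$ and $b=\Lambda^T\ez$. Then $V^0=\sum_{i=0}^3\pi_ib_i^2$ and
\[
[V,V]=\pi_0^2b_0^2-\sum_{j=1}^3\pi_j^2b_j^2\le\pi_0V^0.
\]
By \eqref{eq:dV}, $\pi_0\ge d(V)$.
\end{proof}

\begin{lem}\label{lem:virial}
Let $\bA$ be as in Theorem \ref{thm:serre}. Assume also that $U=\bA\ez$ takes values in $\cC$ and that $\sum_{j=1}^3\bA^{jj}\ge\bA^{00}$. Then
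\[
\int_\bR\iint_{|x-y|\le2h}[U(t,x),U(t,y)]\,dx\,dy\,dt\lesssim h\|\dv\bA\|_{L^1}^2.
\]
\end{lem}

\begin{proof}
Let $D=\|\dv\bA\|_{L^1}$, so that $\int|U'|\,dx\le\int U^0dx\le D$ at every time. Put $\varphi(x)=(h^2+|x|^2)^{1/2}$. Since $|\nabla\varphi|\le1$, integration by parts and symmetrization in $x,y$ give
\begin{multline*}
\frac d{dt}\iint\nabla\varphi(x-y)\cdot U'(x)\,U^0(y)\,dx\,dy\\
=\frac12\iint\tr\big(\nabla^2\varphi(x-y)\mathbf B\big)\,dx\,dy+O\big(D\|\dv\bA(t)\|_{L^1_x}\big),
\end{multline*}
where, for $1\le j,k\le3$,
\[
\mathbf B^{jk}=\bA^{jk}(x)U^0(y)+\bA^{jk}(y)U^0(x)-U^j(x)U^k(y)-U^j(y)U^k(x).
\]
Positivity of $\bA$ gives $(U'\cdot v)^2\le U^0\sum\bA^{jk}v_jv_k$ for $v\in\bR^3$, and hence $\mathbf B\ge0$. The trace assumption gives $\tr\mathbf B\ge2[U(x),U(y)]$. Moreover $\nabla^2\varphi\ge0$ everywhere, and $\nabla^2\varphi\gtrsim h^{-1}\mathrm{Id}$ for $|x|\le2h$. Integrate over $t\in\bR$.
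\end{proof}

\subsection{Induction on scales}
Call a solution \emph{localized} if $G$ has compact support and $w$ is supported in $\{|x|\le|t|+C\}$ for some $C$. From now on $L$ and $\Lambda$ denote Lorentz transformations that preserve $\cC$, and $\|L\|$ is the Euclidean operator norm. The singular values of $L$ are $\|L\|,1,1,\|L\|^{-1}$. If $w$ is a localized solution, then so is $w\circ\Lambda$, with forcing $G\circ\Lambda$ and tensor $\Lambda^{-1}(\TT\circ\Lambda)\Lambda^{-T}$.

We measure the forcing in the most favorable frame:
\[
\cN(G)=\inf_L\|L\|\,\|G\circ L\|_{L^1_tL^2_x}^2.
\]
This quantity is monotone in $|G|$, and
\begin{equation}\label{eq:N}
\cN(G)\le\|G\|_{L^1L^2}^2,\qquad\cN(G\circ\Lambda)\le\|\Lambda\|\cN(G),\qquad\sum_i\cN(G\one_{B_i})\lesssim\cN(G)
\end{equation}
for sets $B_i$ of bounded overlap. The last property is Minkowski's inequality, applied for each fixed $L$.

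For a localized solution, the flux of $J$ through the hyperplane $L\{t=\tau\}$ is
\[
\Phi_w(L,\tau)=\int_{\bR^3}(L^{-1}J)^0\big(L(\tau,x)\big)\,dx\ge0.
\]
In particular $\Phi_w(\mathrm{Id},\tau)=E(w)(\tau)$. The transformation law and the symmetry of $\TT$ give
\begin{equation}\label{eq:flux}
\Phi_{w\circ\Lambda}(\Lambda^{-1},\tau)=\int_{\bR^3}[\Lambda\ez,J(\tau,x)]\,dx.
\end{equation}
We define the size of $w$ by
\[
\cE(w)=\inf_{L,\tau}\Phi_w(L,\tau)+\cN(G).
\]

\begin{lem}\label{lem:size}
Let $w$ be a localized solution and $\cE=\cE(w)$.
\begin{enumerate}[(i)]
\item We have $\sup_tE(w)(t)+\int_{\bR^4}|G||\ptd w|\lesssim\cE$ and $\int_{B(0,4)}|Gw|\lesssim\cE^{\frac12+\frac1{p+1}}$.
\item If $\cE\le\cE_0$, then $\|w\|_{L^8(B(0,1))}\le C(\cE_0)\cE^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D=\int|G||\ptd w|$, which is finite. The region between two spacelike hyperplanes meets the support of $w$ in a bounded set. By the divergence theorem, any two fluxes therefore differ by at most $D$. Since $L^{-1}J\in\cC$, we have $e\le|J|\le\sqrt2\|L\|(L^{-1}J)^0$. Hence
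\begin{equation}\label{eq:tilt}
\sup_\tau\int e\big(L(\tau,x)\big)\,dx\lesssim\|L\|(\cE+D).
\end{equation}
Change variables by $L$ in $D$, apply the Cauchy--Schwarz inequality in $x$, and take the infimum over $L$. This gives $D\lesssim\cN(G)^{1/2}(\cE+D)^{1/2}$, so $D\lesssim\cE$, and the first bound follows.

The time slices of $L^{-1}B(0,4)$ have volume $O(\|L\|)$. By \eqref{eq:tilt} and H\"older's inequality, the $L^2$ norm of $w\circ L$ on each slice is $O(\|L\|^{1/2}\cE^{1/(p+1)})$. This gives the second bound in the same way.

(ii) Let $\psi$ be the retarded solution of $\Box\psi=G$. The flux arguments apply to the linear equation too, so $\|\ptd\psi\|_{L^\infty L^2}^2\lesssim\cN(G)$. Fix $L$, and let $\psi_\tau$ be the free wave with data $(0,(G\circ L)(\tau))$ at time $\tau$. Duhamel's formula for $\psi\circ L$ gives
\[
|\psi|\le\int_\bR|\psi_\tau\circ L^{-1}|\,d\tau.
\]
By \eqref{eq:flux}, the free wave $\psi_\tau\circ L^{-1}$ has energy at most $\|L\|\|(G\circ L)(\tau)\|_{L^2}^2$. By \eqref{eq:str} and Minkowski's inequality, the $Y$ and $L^8_{t,x}$ norms of $\psi$ over $[-1,1]$ are thus $O(\cN(G)^{1/2})$. Now $y=w-\psi$ solves $\Box y+f(y+\psi)=0$, and Lemma \ref{lem:cauchy}(i) applies with $R\lesssim\cE^{1/2}$.
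\end{proof}

Let $w$ be any solution, and let $Q\subset\bR^4$ be a cube parallel to the axes, with side $h$ and center $X_Q=(t_Q,x_Q)$. Put $Q^*=B(X_Q,10h)$ and
\[
V_Q=h^{-1}\int_{Q^*}J,\qquad b_Q=h^{-3}\int_{Q^*}w^2+\cN(G\one_{Q^*}),\qquad W_Q=V_Q+b_Q\ez.
\]
The next lemma cuts out the part of $w$ that lives on $Q$ and puts it in its rest frame.

\begin{lem}\label{lem:loc}
There are a localized solution $w_Q$ and a Lorentz transformation $\Lambda_Q$ such that $w_Q=w\circ\Lambda_Q$ on $\Lambda_Q^{-1}Q$. This set lies in a ball of radius $R_Q=\|\Lambda_Q\|h$, and
\[
\cE(w_Q)^2\lesssim[W_Q,W_Q],\qquad\cE(w_Q)R_Q\lesssim hW_Q^0.
\]
\end{lem}

\begin{proof}
If $b_Q=0$, take $w_Q=0$. Otherwise let $\mu=[W_Q,W_Q]^{1/2}>0$ and $n=W_Q/\mu$. Let $\Lambda=\Lambda_Q$ be the boost with $\Lambda\ez=n$. Then
\[
\|\Lambda\|\le2n^0=2W_Q^0/\mu,\qquad[n,V_Q]+n^0b_Q=\mu.
\]
By the second identity we can choose $t_1\in(t_Q-2h,t_Q-h)$ such that $(w,\ptd_tw)(t_1)\in H^2_{loc}\times H^1_{loc}$ and
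\[
\int_{|x-x_Q|\le6h}\big([n,J]+n^0h^{-2}w^2\big)(t_1,x)\,dx\le2\mu.
\]
Take smooth cutoffs $\chi(x)$ and $\chi_1(X)$ with values in $[0,1]$. The first equals one for $|x-x_Q|\le5h$, vanishes for $|x-x_Q|\ge6h$, and has gradient $O(h^{-1})$. The second equals one on $B(X_Q,8h)$ and is supported in $Q^*$. Let $\tilde w$ be the solution given by Lemma \ref{lem:cauchy}(iii), with forcing $\chi_1G$ and data $(\chi w,\chi\ptd_tw)$ at time $t_1$. By finite speed of propagation, $\tilde w$ is localized and equals $w$ on the cone $\{t\ge t_1,\ |x-x_Q|\le5h-(t-t_1)\}$, which contains $Q$.

We have $[n,J]=\mathfrak q(\ptd_tw,\nabla w)+n^0F(w)$, where the quadratic form
\[
\mathfrak q(\alpha,v)=\tfrac12n^0(\alpha^2+|v|^2)+\alpha\,n'\cdot v
\]
is nonnegative. So the current $\tilde J$ of $\tilde w$ satisfies $[n,\tilde J]\le2\chi^2[n,J]+n^0|\nabla\chi|^2w^2$ at time $t_1$. Put $w_Q=\tilde w\circ\Lambda$. By \eqref{eq:flux}, $\Phi_{w_Q}(\Lambda^{-1},t_1)\lesssim\mu$. By \eqref{eq:N}, $\cN((\chi_1G)\circ\Lambda)\le2n^0b_Q\le2\mu$. Hence $\cE(w_Q)\lesssim\mu$, which gives both bounds.
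\end{proof}

\begin{prop}\label{prop:poly}
Let $0<a\le\frac12$ and $r=p+3-a(p-3)$. Every localized solution satisfies
\[
\int_{B(X,R)}|w|^r\le C(p,a)\,\cE(w)^{2+a}R^a.
\]
\end{prop}

\begin{proof}
For $k>0$, let $\mathsf C(k)$ be the least constant such that
\begin{equation}\label{eq:ind}
\int_{B(X,R)}\min(|w|,\beta)^r\le\mathsf C(k)\,\cE(w)^{2+a}R^a\qquad\text{whenever}\quad\cE(w)R\beta^{p-3}\le k.
\end{equation}
Here $w$ ranges over all localized solutions and $\beta>0$. By monotone convergence it is enough to bound $\mathsf C(k)$ independently of $k$.

The scaling $w\mapsto\rho^{2/(p-1)}w(\rho\,\cdot)$ multiplies $\cE$, $R$, $\beta$ by $\rho^{(5-p)/(p-1)}$, $\rho^{-1}$, $\rho^{2/(p-1)}$ respectively. It preserves both inequalities in \eqref{eq:ind}, as do translations. So we may take the ball to be $B(0,1)$. Write $\cE=\cE(w)$.

We will choose $h\in(0,\frac1{100})$, and then $\cE_0=\cE_0(h)\ge1$. If $\cE\le\cE_0$, then \eqref{eq:ind} holds with a constant $C(\cE_0)$, by Lemma \ref{lem:size}(ii) and because $2(2+a)\le r\le8$. If $\cE\ge1$, the left side is $O(k^{r/(p-3)})$. In particular $\mathsf C(k)$ is finite.

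Now let $\cE\ge\cE_0$, and average at scale $h$. By Lemma \ref{lem:size}(i), if $\cE_0$ is large enough, then
\[
C_0h^{-\frac{2(p+1)}{p-1}}\le\cE,\qquad|\av{Gw}|\le\cE\ \text{ on }B(0,3),\qquad h^{-3}\int_{B(0,2)}w^2\le\cE.
\]
In the rest of the proof the implicit constants are independent of $h$ and $k$. Lemma \ref{lem:pos} applies on $B(0,3)$ with $\lambda=\cE$. Let $\bA=\chi\Theta$, where $\chi\ge0$ is a fixed cutoff supported in $B(0,3)$ and equal to one on $B(0,2)$. By \eqref{eq:div} and Lemma \ref{lem:size}(i), $\|\dv\bA\|_{L^1}\lesssim\cE$.

Consider the cubes $Q$ of a grid of side $h$ that meet $B(0,1)$. For $X\in Q$ we have $Q^*\subset B(X,20h)$, so $\bA(X)\ez-h^{-3}V_Q\in\cC$. The triples $(t,x,y)$ with $(t,x),(t,y)\in Q$ therefore contribute at least $h[V_Q,V_Q]$ to the integral in Lemma \ref{lem:virial}. It follows that
\[
\sum_Q[V_Q,V_Q]\lesssim\cE^2.
\]
We also have $V_Q^0\lesssim\cE$, and $\sum_Qb_Q\lesssim\cE$ by \eqref{eq:N}. Since $[W_Q,W_Q]\le[V_Q,V_Q]+2b_QW_Q^0$, Lemma \ref{lem:loc} gives
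\[
\sum_Q\cE(w_Q)^2\le C_1\cE^2,\qquad\cE(w_Q)R_Q\le C_1h\cE,
\]
with $C_1=C_1(p)$. Choose $h$ so that $C_1h\le1$ and $C_1(C_1h)^a\le\frac12$. Then \eqref{eq:ind} applies to each $w_Q$, with the same $\beta$ and $k$. Lorentz transformations preserve volume, so
\[
\int_{B(0,1)}\min(|w|,\beta)^r\le\mathsf C(k)\sum_Q\cE(w_Q)^2\big(\cE(w_Q)R_Q\big)^a\le\tfrac12\mathsf C(k)\cE^{2+a}.
\]
We have shown that $\mathsf C(k)\le\max(C(\cE_0),\frac12\mathsf C(k))$. Hence $\mathsf C(k)\le C(\cE_0)$.
\end{proof}

\begin{cor}\label{cor:local}
Let $a,r$ be as above and let $w$ be any solution. Fix $X$ and put $B_j=B(X,20j)$. For $j\ge1$,
\[
\int_{B_j}|w|^r\lesssim_{a,j}(V^0+b)^{1+a}\big(d(V)+b\big),
\]
where $V=\int_{B_{j+1}}J$ and $b=\int_{B_{j+1}}w^2+\|G\one_{B_{j+1}}\|_{L^1L^2}^2$.
\end{cor}

\begin{proof}
Cover $B_j$ by unit cubes $Q$ with $Q^*\subset B_{j+1}$. By Lemma \ref{lem:loc} and Proposition \ref{prop:poly}, $\int_Q|w|^r\lesssim[W_Q,W_Q](W_Q^0)^a$. Now use $V+b\ez-W_Q\in\cC$ and \eqref{eq:dV}.
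\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We return to the notation of that proposition; in particular $h=A^{-(p-1)/2}$. Implicit constants may depend on $p,\delta,c$, but not on $A$.

\smallskip
\emph{Step 1: a rough bound for $p=5$.} We show that, on every unit interval $I$,
\begin{equation}\label{eq:rough}
\|w\|_{L^4(I;L^9(\bT^3))}\lesssim A^C,
\end{equation}
where $C$ denotes absolute constants. Covering by balls of radius $h$ and using (c), we get $\|G\|_{L^1(I;L^2)}\lesssim A^C$. Let $\eps=\frac1{50}$. Corollary \ref{cor:local} with $a=\eps$ gives
\[
\int_{I\times\bT^3}|w|^{8-2\eps}\lesssim A^C.
\]
Take $\frac1{\tilde q}=\frac12-\eps$ and $\frac1{\tilde r}=\eps$, so that $\gamma(\tilde q,\tilde r)=1-2\eps$. For $\beta\ge1$, \eqref{eq:split} gives
\[
\|\nabla f_{\le\beta}(w)\|_{L^{\tilde q'}L^{\tilde r'}}\lesssim\|w^4\one_{|w|\le\beta}\|_{L^{\tilde q}_{t,x}}\|\ptd w\|_{L^\infty L^2}\lesssim A^C\beta^{9\eps}.
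\]
Next, the function $\phi(t)=\int_{|w|>\beta}w^6dx$ satisfies $\phi\lesssim A^6$ and $\int_I\phi\lesssim A^C\beta^{-2+2\eps}$. Since
\[
\|f_{>\beta}(w(t))\|_{L^{\tilde r'}}\le\beta^{-1+6\eps}\phi(t)^{1-\eps}\lesssim A^C\beta^{-1+6\eps}\phi(t)^{1/2}
\]
and $\tilde q'<2$, we get $\|f_{>\beta}(w)\|_{L^{\tilde q'}L^{\tilde r'}}\lesssim A^C\beta^{-2+7\eps}$. The choice $\beta=K^{1/2}$ yields $\|P_Kf(w)\|_{L^{\tilde q'}L^{\tilde r'}}\lesssim A^CK^{-1+9\eps/2}$ for $K\ge2$. As $\gamma(4,9)=\frac{11}{12}$, \eqref{eq:strK} gives
\[
\|P_Kw\|_{L^4L^9}\lesssim A^CK^{-\frac1{12}+\frac{5\eps}2}=A^CK^{-\frac1{30}}.
\]
The lowest frequencies are controlled by (a). Summing in $K$ proves \eqref{eq:rough}.

\smallskip
\emph{Step 2: rescaling.} Now let $3<p\le5$. Replace $w$ and $G$ by $A^{-1}w(h\,\cdot)$ and $A^{-p}G(h\,\cdot)$, keeping the same names. The new $w$ solves \eqref{eq:forced}, has period $2\pi/h$, and has energy at most $h^{-3}$ in each period cell. Assumptions (b) and (c) become
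\begin{equation}\label{eq:resc}
|G|\le\kappa(1+|w|^{p-1}),\qquad\|G\one_{B(X,1)}\|_{L^1L^2}^2\le h^{-3}.
\end{equation}
Replace also $\Psi$ and $\cR$ by $A^{-p-1}\Psi(h\,\cdot)$ and $A^{-p-1}h\cR(h\,\cdot)$. Then (d) becomes
\begin{equation}\label{eq:resd}
G\,\ptd w=\ptd\Psi+\cR,\qquad\int_{h^{-1}(I\times[0,2\pi]^3)}(|\Psi|+|\cR|)\le h^{-3}.
\end{equation}

Fix an integer $j_0\ge2+3/c$, and take averages at scale $j_0$. Since $\kappa\le1$, Young's inequality gives $Gw\le\frac{p-3}2F(w)+C$. So Lemma \ref{lem:pos} applies at every point, with a constant $\lambda=\lambda(p)\ge1$. Fix $X$ and put
\[
\spp=1+\av{F(w)}(X),\qquad\sd=d(\Theta(X)\ez),\qquad\se=\Theta^{00}(X).
\]
By \eqref{eq:div} and Lemma \ref{lem:pos},
\begin{equation}\label{eq:pde}
1\le\spp\le\sd\le\se\lesssim h^{-3},\qquad(\spp\sd)^2\lesssim\det\Theta(X).
\end{equation}
Let $B_j=B(X,20j)$ and $g_j=\|G\one_{B_j}\|_{L^1L^2}^2$. By \eqref{eq:resc}, $g_j\lesssim h^{-3}$ for $j\le j_0$. The averaging kernel centered at $X$ is a positive constant on $B_{j_0}$. Hence Corollary \ref{cor:local} gives, for $1\le j<j_0$,
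\begin{equation}\label{eq:Bj}
\int_{B_j}|w|^r\lesssim(\se+g_{j+1})^{1+a}(\sd+g_{j+1})\lesssim h^{-3-3a}(\sd+g_{j+1}).
\end{equation}
Here $r=p+3-a(p-3)$, and $a=a(p,\delta,c)>0$ will be taken small.

\smallskip
\emph{Step 3: the local forcing.} We claim that, with $C_2$ depending only on $p$,
\begin{equation}\label{eq:claim}
\|w\one_{B_j}\|_{L^{p-1}L^{2(p-1)}}^{2(p-1)}\lesssim h^{-\frac32(p-3)-C_2a}(\sd+g_{j+1}),\qquad1\le j<j_0.
\end{equation}
If $p<5$, then $\nu=\frac{p-3}{2-a(p-3)}<1$ for small $a$. By H\"older's inequality, the left side is bounded by a constant times
\[
\int_{B_j}|w|^{2(p-1)}\lesssim\spp^{1-\nu}\Big(\int_{B_j}|w|^r\Big)^\nu,
\]
and \eqref{eq:claim} follows from \eqref{eq:pde} and \eqref{eq:Bj}. If $p=5$, define $\nu$ by $\frac18=\frac{1-\nu}r+\frac\nu9$. Then $\nu=O(a)$ and $8(1-\nu)\le r$. After rescaling, \eqref{eq:rough} reads $\|w\one_{B_j}\|_{L^4L^9}\lesssim h^{-C}$. Therefore
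\[
\|w\one_{B_j}\|_{L^4L^8}^8\lesssim\|w\|_{L^r(B_j)}^{8(1-\nu)}\|w\one_{B_j}\|_{L^4L^9}^{8\nu}\lesssim h^{-Ca}\Big(1+\int_{B_j}|w|^r\Big),
\]
and \eqref{eq:claim} follows again.

Take $a$ with $C_2a\le c$. By \eqref{eq:resc}, \eqref{eq:claim} and the definition of $\kappa$,
\[
g_j\lesssim h^c(\sd+g_{j+1}),\qquad1\le j<j_0.
\]
For $j=1$ this gives $g_1\lesssim h^{c-3}$, which is the second estimate in \eqref{eq:key} in the rescaled variables. Iterating from $j=2$ gives
\[
g_2\lesssim\sd+h^{c(j_0-2)}g_{j_0}\lesssim\sd.
\]
So the first inequality in \eqref{eq:Bj} yields $\int_{B_1}|w|^r\lesssim\se^{1+a}\sd$.

\smallskip
\emph{Step 4: compensated integrability.} Let $\vartheta=\frac\delta{2-a(p-3)}$. Since $\delta<\frac12$, we have $(1+a)\vartheta\le\frac14$ for small $a$. By H\"older's inequality, \eqref{eq:pde} and Young's inequality,
\begin{equation}\label{eq:point}
\int_{B(X,20)}|w|^{p+1+\delta}\lesssim\spp^{1-\vartheta}(\se^{1+a}\sd)^\vartheta\le(\spp\sd)^{\frac12}\se^{\frac14}\lesssim(\det\Theta(X))^{\frac13}+\Theta^{00}(X).
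\end{equation}
Let $\chi\ge0$ be a smooth compactly supported function equal to one on the unit neighborhood of $I\times[0,2\pi]^3$, fixed up to translation in time. Put $\bA(X)=\chi(hX)\Theta(X)$. By \eqref{eq:div},
\[
|\dv\bA|\lesssim h|(\ptd\chi)(hX)|\big(1+\av e\big)+\chi(hX)|\av{G\,\ptd w}|.
\]
The first term has integral $O(h^{-3})$ by the energy bound. So does the second, by \eqref{eq:resd}, once the derivative on $\Psi$ is moved to the averaging kernel. Theorem \ref{thm:serre} gives $\int(\det\bA)^{1/3}\lesssim h^{-4}$, and the energy bound gives $\int\bA^{00}\lesssim h^{-4}$. Integrating \eqref{eq:point} over the set where $\chi(hX)=1$, we obtain
\[
\int_{h^{-1}(I\times[0,2\pi]^3)}|w|^{p+1+\delta}\lesssim h^{-4}.
\]
In the original variables this is the first estimate in \eqref{eq:key}. \qed

\begin{proof}[Proof of Theorem \ref{thm:det}]
For (i), apply Proposition \ref{prop:key} with $G=0$ and $A^{p+1}=1+E$. For (ii), $u$ is a localized solution with $\cE(u)=E$, and Proposition \ref{prop:poly} applies.
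\end{proof}

\section{Almost sure global well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma=\frac12(s_p+s)$. Fix $\omega$ in the set of probability one on which Lemma \ref{lem:random} and Proposition \ref{prop:energy} hold. Given $T\ge1$, let $N$ be the least dyadic integer that is large enough for Proposition \ref{prop:energy} and satisfies $N^{c_1}\ge T$. Then $N\le C(\omega)T^{1/c_1}$. Since $v_M(0)=0$, the proposition gives
\begin{equation}\label{eq:final}
\sup_{M>N}\ \sup_{|t|\le T}\|(v_M,\ptd_tv_M)(t)\|_{\cH^1}\lesssim TN^{1-\sigma}\le C(\omega)T^{1+\frac{1-\sigma}{c_1}}.
\end{equation}
By Lemma \ref{lem:random}, $z_M\to z$ in $Y([-T,T])$. Lemma \ref{lem:cauchy}(ii), applied to \eqref{eq:vM}, shows that $(v_M)$ is a Cauchy sequence in $Z([-T,T])$. As $T$ is arbitrary, the limit $v$ is defined for all times. By \eqref{eq:nl} it solves $\Box v+f(v+z)=0$ with zero data, so $u=z+v$ solves \eqref{eq:wave}.

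The growth bound follows from \eqref{eq:final}. Since $(z_M,\ptd_tz_M)\to(z,\ptd_tz)$ in $C([-T,T];\cH^s)$, the solutions $u_M$ converge as stated. Finally, by \eqref{eq:str} and \eqref{eq:nl}, the nonlinear part of any solution in the class of the theorem belongs to $Z([-T,T])$ for every $T$. Lemma \ref{lem:cauchy}(ii) with $\psi_1=\psi_2=z$ shows that it equals $v$.
\end{proof}

\end{document}
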